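\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbb I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Parametric-rate estimation and faster-than-root-$n$ testing of the mean
for sparse longitudinal functional data}
\author{Claude}
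\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ subjects, each providing a bounded number of noisy profiles at random
visit times. The known optimal rates for estimating and testing the mean surface are
those of a scalar response. We show that functional responses can beat these rates by a
power of $n$. We determine the minimax rates in terms of the time smoothness $s>1/2$ of
the mean, its rank, and an index comparing the roughness of the mean profiles with that
of the noise. Upper and lower bounds match up to constants, except for a logarithm at one
critical value of the index. In particular, for every noise covariance of infinite rank
and almost every mean of finite rank, one visit per subject gives an integrated quadratic
risk of order $1/n$, and local alternatives are detected at the rate $n^{-3/4}$. The
procedures are explicit and need no knowledge of the covariance, the design density, the
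smoothness or the rank. Under symmetric noise the test keeps its level in finite samples.
\end{abstract}

\textbf{MSC2020 subject classification:} 62G05, 62G10, 62R10, 62C20

\tableofcontents

\section{Introduction}

In many follow-up studies the measurement taken at a visit is a whole curve or image, for
instance a diffusion profile along a white matter tract \cite{GCCR,ParkStaicu}. Visits
are few and irregular. The first object of inference is the mean surface $\mu(u,t)$, where
$u$ locates a point of the profile and $t$ is the time of the visit. A basic question is
whether a profile tells us more about the dependence on $t$ than a single number would.

The available theory suggests that it does not. With a scalar response, $n$ subjects,
boundedly many visits and a mean of smoothness $s$, the minimax quadratic risk is
$n^{-2s/(2s+1)}$ \cite{CY}. The squared separation rate of tests is $n^{-4s/(4s+1)}$, and
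no number of visits brings it below $1/n$ \cite{IS,MD}. Patilea and Saidi \cite{PS}
treated complete profiles on a general domain. They proved that weighted averages of the
profiles attain $n^{-2s/(2s+1)}$ and that this rate is minimax. They also gave a
goodness-of-fit test based on $K\to\infty$ series coefficients, which detects alternatives
of size $r_n$ when $nr_n^2/\sqrt K\to\infty$. In their lower bound, however, the mean and
the noise are multiples of one and the same function of $u$, so that the data are scalar.

We show that among means of finite rank, $\mu(u,t)=\sum_{r\le R}a_r(u)b_r(t)$, this
situation is exceptional. Each principal component of the noise offers another look at
the same temporal factors $b_r$. Suppose that the first $p$ components together carry a
signal-to-noise ratio of order at least $p^\gamma$; Section~\ref{sec:model} gives the
definition. The value $\gamma=0$ imposes nothing, and $\gamma=1$ holds when the $a_r$ are
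as rough as the noise. For fixed $R$, $s>1/2$ and an unknown covariance, we prove that the
minimax risk is of order
\[
n^{-\frac{2s}{2s+1-\gamma}}\quad\text{if }\gamma<\tfrac12,
\qquad\qquad
n^{-1}+n^{-\frac{2s(1+2\gamma)}{4s+1}}\quad\text{if }\gamma>\tfrac12 .
\]
We also find the dependence on $R$, which leads back to the rate of \cite{PS} for large
$R$. The minimax squared separation for testing stays at $n^{-4s/(4s+1)}$ when
$\gamma<1/2$, and equals $n^{-2s(1+2\gamma)/(4s+1)}$ when $1/2<\gamma<2s$. It contains no
term $1/n$. Finally, whatever the infinite-rank covariance, $\gamma=1$ holds for almost
every choice of the $a_r$, in the sense of prevalence \cite{HSY}. For such means, sparse
designs give the parametric risk that scalar data reach only under dense designs, and a
testing rate that scalar data never reach.

That a mean outside the Cameron--Martin space of the noise is easy to detect is a
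classical fact. It explains near-perfect classification \cite{DH,BCT}, and its relevance
to testing is noted in \cite{BCC}. Envelope models \cite{CLC} and abundant regressions
\cite{CFR} also draw efficiency from many coordinates, and in large panels with pervasive
factors smooth loadings can be estimated at improved rates \cite{FLW}. Nonparametric
regression of reduced rank was studied in \cite{FHDL,KYKY}; the bounds of \cite{KYKY},
proved for isotropic noise, have the scalar order. We know of no earlier result giving the
rates above, or a parametric rate for a nonparametric mean from boundedly many noisy
visits under an unknown trace-class covariance.

Several of our tools are borrowed. Whitening before a spectral decomposition is analyzed
in \cite{LR,GLR}, for spiked matrices with a known covariance or a sample of pure noise.
The threshold $\sqrt{Kp}$ for one singular subspace of a $K\times p$ matrix appears in
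\cite{CZ}, and the need to correct the diagonal under heteroscedasticity in \cite{ZCW}.
Tail sums of eigenvalues act as a ridge in \cite{BLLT}. Ridge versions of Hotelling's test
are studied in \cite{HBM,LAPPW} and, for functional data with a ridge that does not vanish,
in \cite{ZF}. Our calibration by sample splitting follows \cite{KR}. The new difficulty is
that the covariance must be whitened in about $n$ directions, from residuals that still
contain signal, while the whitened signal obeys no upper bound.

Section~\ref{sec:model} presents the model and the index that governs the rates.
Section~\ref{sec:est} contains the estimator, its risk bound, the minimax lower bound and
a data-driven version. The test is studied in Section~\ref{sec:test}, and
Section~\ref{sec:concl} lists what remains open. All proofs are in the Appendix.

We write $c,C$ for positive constants whose value may change, $a\lesssim b$ for $a\le Cb$,
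and $a\asymp b$ when both inequalities hold. For operators, $\|\cdot\|$ and
$\|\cdot\|_{\HS}$ are the operator and Hilbert--Schmidt norms, $\preceq$ is the order of
quadratic forms, and $\ell_1(A)\ge\ell_2(A)\ge\cdots$ are the eigenvalues. A scalar added
to an operator means a multiple of the identity, and $x\otimes a$ is the map
$w\mapsto\ip aw x$. The Euclidean norm is $|\cdot|$.

\section{Model setup}\label{sec:model}

Profiles belong to a separable Hilbert space $\HH$ of infinite dimension, such as
$L^2(\mathcal U)$ for a domain $\mathcal U$. As in \cite{PS}, we observe the pairs
$(T_{ij},Y_{ij})\in[0,1]\times\HH$, where
\begin{equation}\label{eq:model}
Y_{ij}=\mu(T_{ij})+\xi_{ij},\qquad \xi_{ij}=X_i(T_{ij})+\varepsilon_{ij},
\qquad 1\le i\le n,\quad 1\le j\le m_i .
\end{equation}
Here $\mu(t)=\mu(\cdot,t)$, $X_i$ is a subject effect and $\varepsilon_{ij}$ a measurement
error. We call $\xi_{ij}$ the noise. The counts satisfy $1\le m_i\le m_{\max}$, and
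$M=\sum_im_i$. Our procedures use one visit per subject, written
$(T_i,Y_i)=(T_{i1},Y_{i1})$, with noise $\xi_i$. The lower bounds allow all $M$ visits.

\begin{assumption}[Data generating process]\label{ass}
\begin{enumerate}[label=(\roman*)]
\item The pairs $(T_i,\xi_i)$ are independent copies of $(T,\xi)$, and $T$ has a density
$g$ with $0<g_{\min}\le g\le g_{\max}$.
\item The covariance $\Sigma=\E[\xi\otimes\xi]$ has infinite rank, and $\tr\Sigma\le1$.
\item For some $\kappa\ge1$ and all $w\in\HH$,
$\E[e^{\ip w\xi}\mid T]\le e^{\kappa^2\ip w{\Sigma w}/2}$.
\end{enumerate}
\end{assumption}

Part (iii) implies $\E[\xi\mid T]=0$ and $\E[\xi\otimes\xi\mid T]\preceq\kappa^2\Sigma$.
It holds for Gaussian noise with conditional covariance
$\sigma^2(t)\Sigma_X+\tau^2(t)\Sigma_\varepsilon$, where $\sigma,\tau$ are bounded. We
assume no eigenvalue decay, no eigenvalue gaps, and no smoothness of $g$ or of the
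conditional covariance.

Fix an orthonormal basis $\{\phi_k\}$ of $L^2[0,1]$ with
$\sum_{k\le K}\phi_k^2\le C_\phi K$ for all $K$. The cosine basis and its augmented
version in \cite{PS} are examples. Put
\[
\beta_k=\int_0^1\mu(t)\phi_k(t)\,\mathrm dt\in\HH,\qquad
\|\mu\|^2=\sum_{k\ge1}\|\beta_k\|^2,\qquad \B_K^2=\sum_{k>K}\|\beta_k\|^2 .
\]
Let $V_\mu$ be the closed span of the $\beta_k$. Its dimension is the \emph{rank} of $\mu$.
For a positive trace-class operator $A$, an integer $p\ge1$ and a subspace $V$, define
\begin{equation}\label{eq:info}
\lambda_p(A)=\frac1p\sum_{l>p}\ell_l(A),\qquad \lambda_p=\lambda_p(\Sigma),\qquad
\I_p(V)=\inf_{a\in V,\ \|a\|=1}\ip a{(\Sigma+\lambda_p)^{-1}a}.
\end{equation}
The ridge $\lambda_p$ leaves between $p/2$ and $2p$ degrees of freedom, see
\eqref{eq:df}. Thus $\I_p(V)$ is the signal-to-noise ratio available in about $p$
principal components. It is at least $1/2$ and does not decrease with $p$. For
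$V=\operatorname{span}(a)$ it is bounded exactly when $a$ lies in the Cameron--Martin space
$\Sigma^{1/2}\HH$. If $\ell_l(\Sigma)\asymp l^{-\alpha}$ and the squared coordinates of $a$
in the eigenbasis are of order $l^{-\alpha-1+\gamma}$, with $0<\gamma<\alpha$, then
$\I_p\asymp p^\gamma$.

\begin{proposition}[Linear growth is typical]\label{prop:typ}
Let $\Sigma$ have infinite rank, let $a_1,\dots,a_R\in\HH$ and $\epsilon>0$ be arbitrary,
and let $\zeta_1,\dots,\zeta_R$ be independent $\mathcal N(0,\Sigma)$. Then, almost surely,
$V=\operatorname{span}\{a_r+\epsilon\zeta_r:r\le R\}$ satisfies $\inf_p\I_p(V)/p>0$.
\end{proposition}

Hence the set of $R$-tuples whose span has this property is \emph{prevalent} in $\HH^R$:
one probability measure gives full mass to all its translates \cite{HSY}. This is what we
mean by ``almost every''. The perturbations $\zeta_r$ have the covariance of the noise, so
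the statement does not rest on factors rougher than the data.

Fix $C_s,\mathfrak c>0$. For $s>0$, $\gamma\ge0$ and $1\le R\le\infty$, let
$\mathcal P(s,\gamma,R)$ be the set of distributions of the data that satisfy
Assumption~\ref{ass} and
\[
\sum_{k\ge1}k^{2s}\|\beta_k\|^2\le C_s,\qquad \dim V_\mu\le R,\qquad
\I_p(V_\mu)\ge\mathfrak c\,p^\gamma\quad\text{for all integers }p\ge R .
\]
For $R=\infty$ only the first condition remains, which defines the class of means in
\cite{PS}. Unless stated otherwise, constants depend only on
$\kappa,g_{\min},g_{\max},C_\phi$ and, in statements about $\mathcal P(s,\gamma,R)$, on
$s,\gamma,C_s,\mathfrak c,m_{\max}$. They do not depend on $R$ or $\Sigma$.

\section{Mean estimation by whitened series expansion}\label{sec:est}

\subsection{Estimation of the temporal factors}

Take five disjoint groups $\G_1,\dots,\G_5$ of $N=\lfloor n/5\rfloor\ge1$ subjects. Let
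$K\le\bar K:=\lfloor n/\log^2n\rfloor$ and $\Phi=(\phi_1,\dots,\phi_K)^\top$. We identify
an operator $B:\HH\to\R^K$ with the surface $t\mapsto B^*\Phi(t)$, whose norm is
$\|B\|_{\HS}$. The least squares fit on $\G_h$ is a weighted average of profiles,
\[
\widehat B_h=\sum_{i\in\G_h}\omega_i\otimes Y_i,\qquad
\omega_i=\Bigl(\sum_{i'\in\G_h}\Phi(T_{i'})\Phi(T_{i'})^\top\Bigr)^{+}\Phi(T_i),
\]
where $^+$ denotes the pseudo-inverse. Given integers $p$ and $R\le K$, we proceed as
follows.
\begin{enumerate}
\item Form the residuals $e_i=Y_i-\widehat B_1^*\Phi(T_i)$, for $i\in\G_2\cup\G_3$.
\item Compute the whitening operator, with $W=0$ if the ridge vanishes:
\begin{equation}\label{eq:W}
W=\bigl\{\widehat\Sigma+\lambda_{3p}(\widehat\Sigma)\bigr\}^{-1},\qquad
\widehat\Sigma=\frac1N\sum_{i\in\G_2}e_i\otimes e_i .
\end{equation}
\item With $\|a\|_W^2=\ip a{Wa}$, let $\widehat P$ be the projection onto eigenvectors
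associated with the $R$ largest eigenvalues of the $K\times K$ matrix
\begin{equation}\label{eq:S}
\widehat S=\widehat B_3W\widehat B_3^*
-\sum_{i\in\G_3}\min\{\|e_i\|_W^2,n\}\,\omega_i\omega_i^\top .
\end{equation}
\item Let $\widehat\mu_{K,p,R}$ be the surface $\widehat P\widehat B_4$, projected onto
the ball $\{\|\cdot\|\le n\}$.
\end{enumerate}
The ordinary series estimator $\widehat\mu_K$ is $\widehat B_4$ projected onto the same
ball. Everything is computed from the visit times and the inner products of the profiles.
The sum in \eqref{eq:S} removes the bias due to the noise, which may vary with $t$. The
cap at $n$ protects against residual signal that was not seen in $\G_2$.

\subsection{Risk bounds for the mean estimator}

Our first result holds for every covariance.

\begin{theorem}[Integrated risk bound]\label{thm:risk}
There are constants $c_0,C>0$ such that the following holds under Assumption~\ref{ass}.
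If $\|\mu\|\le n$, $\dim V_\mu\le R\le K\le p\le c_0n$ and $K\le\min\{\bar K,n/R\}$, then
\[
\E\|\widehat\mu_{K,p,R}-\mu\|^2\le
C\Bigl\{\B_K^2+\frac Rn+\frac{R\sqrt{Kp}}{n\,\I_p(V_\mu)}\Bigr\}.
\]
For any rank, if $\|\mu\|\le n$ and $K\le\bar K$, then
$\E\|\widehat\mu_K-\mu\|^2\le C\{\B_K^2+K/n\}$.
\end{theorem}

The usual variance $K/n$ is replaced by two terms. The term $R/n$ would be present even if
the temporal factors were known, and the other is the cost of learning them. Define
\[
\psi_n=\begin{cases}
(R/n)^{2s/(2s+1-\gamma)},&\gamma\le1/2,\\[2pt]
(R/n^{\gamma+1/2})^{4s/(4s+1)},&\gamma>1/2,
\end{cases}
\qquad\quad
\mathcal R_n^*=\min\Bigl\{n^{-\frac{2s}{2s+1}},\ \frac Rn+\psi_n\Bigr\}.
\]
Let $p_n=\lfloor2^{-l_0}n\rfloor$, where $l_0$ is the least positive integer with
$2^{-l_0}\le c_0$.

\begin{corollary}\label{cor:upper}
Let $s>1/2$, $\gamma\ge0$, $1\le R\le\infty$ and
$1/6\le K(\mathcal R_n^*)^{1/(2s)}\le1$. For $n$ large, one of $\widehat\mu_K$,
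$\widehat\mu_{K,K,R}$ and $\widehat\mu_{K,p_n,R}$ has risk at most $C\mathcal R_n^*$,
uniformly over $\mathcal P(s,\gamma,R)$.
\end{corollary}

The change of regime at $\gamma=1/2$ comes from the ratio $\sqrt p/p^\gamma$. Below this
value one should whiten $K$ directions. Above it one should whiten as many as the sample
allows.

\subsection{Minimax lower bound and optimality}

\begin{theorem}[Minimax rate]\label{thm:minimax}
Let $s>1/2$ and $\gamma\ge0$, $\gamma\ne1/2$. There are constants $c,C,n_0$ such that, for
all $n\ge n_0$ and all $1\le R\le\infty$,
\[
c\,\mathcal R_n^*\le\inf_{\widehat\mu}\ \sup_{\mathcal P(s,\gamma,R)}
\E\|\widehat\mu-\mu\|^2\le C\,\mathcal R_n^* .
\]
For $\gamma=1/2$ the same holds with $c$ replaced by $c/\sqrt{\log n}$.
\end{theorem}

For fixed $R$ the rate is $1/n$ if and only if $\gamma\ge1/2+1/(4s)$. Both structural
conditions are needed for a gain, since the scalar rate returns when $\gamma=0$ and when
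$R\ge n^{1/(2s+1)}$. The lower bound uses Gaussian noise and a uniform design. In its main
construction, a statistician who knew $\Sigma$ would see the temporal factors without
error. The proof shows that this information is lost when $\Sigma$ is unknown.

\subsection{A data-driven estimator}

For $1\le l\le\lceil\log_2\log n\rceil$, the candidates of level $l$ are the estimators
$\widehat\mu_K$ and $\widehat\mu_{K,p,r}$ with
\[
K=\lfloor n^{j2^{-l}}\rfloor\le\bar K\ \ (0\le j\le2^l),\qquad
p\in\{K\}\cup\{\lfloor2^{-i}n\rfloor:1\le i\le l\},\qquad 1\le r\le K .
\]
Such a candidate $f$ has penalty $\operatorname{pen}(f)=(l^2+r)/n$, with $r=1$ for
$\widehat\mu_K$. Let $\widehat\mu^{\rm ad}$ be a candidate minimizing
$\|f-\widehat B_5\|^2+\operatorname{pen}(f)$, where $\widehat B_5$ uses $\bar K$ basis
functions. No unknown quantity enters this definition.

\begin{theorem}[Adaptation]\label{thm:adapt}
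Let $s>1/2$, $\gamma\ge0$ and $1\le R\le\infty$. For $n$ large,
\[
\sup_{\mathcal P(s,\gamma,R)}\E\|\widehat\mu^{\rm ad}-\mu\|^2
\lesssim\mathcal R_n^*+\frac{(\log\log n)^2}{n}.
\]
If $R$ is fixed and $\gamma\ne1/2+1/(4s)$, the left side is $O(\mathcal R_n^*)$.
\end{theorem}

Taking $\gamma=1$ and using Proposition~\ref{prop:typ} gives the following.

\begin{corollary}[Parametric rate from one visit]\label{cor:ae}
Let Assumption~\ref{ass} hold, with $\Sigma$ fixed, and let $s>1/2$ and $R<\infty$. For
almost every $(a_1,\dots,a_R)$, the surfaces $\mu=\sum_ra_rb_r$ satisfy
$\E\|\widehat\mu^{\rm ad}-\mu\|^2=O(1/n)$, uniformly over all $b_1,\dots,b_R$ with
$\sum_kk^{2s}\ip{b_r}{\phi_k}^2\le1$.
\end{corollary}

\begin{remark}
No weighted average of the profiles, with scalar weights depending only on the design, has
this property. Take $\mu=ab$ with $\|a\|=1$ and i.i.d.\ noise. The risk of such an
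estimator equals that of the same weights in a scalar regression with noise variance
$\tr\Sigma$. Its supremum over $b$ is therefore at least of order $n^{-2s/(2s+1)}$, for
every $a$. This applies to all the weighting schemes of \cite{PS}.
\end{remark}

\begin{remark}
A baseline profile need not be rough. If we delete the first row and column of
$\widehat S$ and keep the first coefficient of $\widehat B_4$ unprojected, the proof of
Theorem~\ref{thm:risk} applies with $V_\mu$ replaced by
$\operatorname{span}\{\beta_k:k\ge2\}$, because least squares reproduces $\beta_1\phi_1$
exactly. Also, the proofs use no property of $[0,1]$ beyond the basis. They cover visits
indexed by $[0,1]^d$, where $s$ is the smoothness divided by $d$.
\end{remark}

\section{Testing the mean function}\label{sec:test}

We test $H_0:\mu=0$. A prescribed mean is handled by subtracting it. For $j\ge0$ let
$K=2^j\le\bar K$. For $l=0$ put $Z_i=Y_i$. For $l\ge1$ with $p=\lfloor2^{-l}n\rfloor\ge1$,
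compute $W$ as in \eqref{eq:W}, but from the raw profiles of $\G_1$, and put
\[
Z_i=W^{1/2}Y_i\,\ind\{\|Y_i\|_W^2\le n\}.
\]
For each pair $(j,l)$ define
\[
x_i=\frac1N\sum_{i'\in\G_2}\Phi(T_i)^\top\Phi(T_{i'})\,\ip{Z_i}{Z_{i'}},\qquad i\in\G_3 .
\]
Given $\mathfrak a\in(0,1)$, the test rejects when, for at least one pair,
\begin{equation}\label{eq:test}
\sum_{i\in\G_3}x_i>t_{jl}\Bigl(\sum_{i\in\G_3}x_i^2\Bigr)^{1/2},\qquad
t_{jl}^2=2\log\frac{(j+2)^2(l+2)^2}{\mathfrak a}.
\end{equation}
The statistic is a split version of the $U$-statistic of \cite{PS}, with a whitened inner
product and without density weights.

\begin{theorem}[Level and power]\label{thm:test}
\begin{enumerate}[label=(\roman*)]
\item Suppose that the subjects are independent and that $\xi_i$ is symmetric given $T_i$.
Under $H_0$ the test rejects with probability at most $\mathfrak a$, for every $n\ge5$.
\item Let Assumption~\ref{ass} hold, $\dim V_\mu\le R<\infty$ and $\mathfrak b\in(0,1)$.
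There are $C,n_0$, depending also on $R,\mathfrak a,\mathfrak b$, such that for $n\ge n_0$
the test rejects with probability at least $1-\mathfrak b$ whenever, for some
$K=2^j\le\bar K$,
\[
\|\mu\|^2\ge C\Bigl\{\B_K^2+\frac{\sqrt{K\log\log(16K)}}{n}\,
\min\Bigl(1,\frac{\sqrt n}{\I_{p_n}(V_\mu)}\Bigr)\Bigr\}.
\]
\end{enumerate}
\end{theorem}

In the next statement, a test has level $\mathfrak a$ if it rejects with probability at
most $\mathfrak a$ whenever $\mu=0$, Assumption~\ref{ass} holds and the noise is
conditionally symmetric. Put
\[
\rho_n^2=n^{-2s(1+2\bar\gamma)/(4s+1)},\qquad \bar\gamma=\max\{\gamma,1/2\}.
\]

\begin{theorem}[Minimax separation]\label{thm:sep}
Let $s>1/2$, $0\le\gamma<2s$, $R<\infty$ and $\mathfrak a+\mathfrak b<1$. The following
hold over $\mathcal P(s,\gamma,R)$ for $n$ large, with constants depending also on
$R,\mathfrak a,\mathfrak b$.
\begin{enumerate}[label=(\roman*)]
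\item Some test of level $\mathfrak a$ has power at least $1-\mathfrak b$ whenever
$\|\mu\|^2\ge C\rho_n^2$. The test \eqref{eq:test} has this power whenever
$\|\mu\|^2\ge C\rho_n^2(\log\log n)^{2s/(4s+1)}$.
\item If $\gamma\ne1/2$, every test of level $\mathfrak a$ has power below
$1-\mathfrak b$ at some distribution with $\|\mu\|^2\ge c\rho_n^2$. For $\gamma=1/2$ the
same holds with $c$ replaced by $c/\sqrt{\log n}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Local alternatives]\label{cor:local}
Let Assumption~\ref{ass} hold, with $\Sigma$ fixed. For almost every $(a_1,\dots,a_R)$ and
every nonzero $\Upsilon=\sum_ra_rb_r$ with $b_r\in L^2[0,1]$, the power of
\eqref{eq:test} against $\mu=r_n\Upsilon$ tends to one if $n^{3/4}r_n\to\infty$.
\end{corollary}

Table~\ref{tab} shows the rates for $s=2$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccc}
\toprule
&$\gamma=0$ (scalar rates)&$\gamma=1/4$&$\gamma=5/8$&$\gamma=1$ (typical)\\
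\midrule
Quadratic risk&$n^{-4/5}$&$n^{-16/19}$&$n^{-1}$&$n^{-1}$\\
Squared separation&$n^{-8/9}$&$n^{-8/9}$&$n^{-1}$&$n^{-4/3}$\\
\bottomrule
\end{tabular}
\caption{\small Minimax rates for $s=2$ and fixed rank.}\label{tab}
\end{table}

\begin{remark}\label{rem:const}
To test that $\mu$ does not depend on $t$, take $\phi_1=1$ and pair the subjects. Replace
$Y$ by $Y-Y'$ and $\Phi(T)$ by $(\phi_k(T)-\phi_k(T'))_{2\le k\le K+1}$.
Theorem~\ref{thm:test} then holds for $\mu-\beta_1$, with $n$ the number of pairs; see the
end of its proof.
\end{remark}

\section{Conclusion}\label{sec:concl}

Sparse longitudinal functional data are not, in general, a scalar regression problem in
the visit time. When the mean has few temporal factors, the principal components of a
profile act as replicates, and about $n$ of them can be used without knowing the
covariance. The index $\I_p$ measures what they are worth. If the mean profiles are much
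smoother than the noise, it stays bounded and the scalar rates apply. If they are as rough
as the noise, estimation is parametric and testing is faster than parametric.

Some questions remain. The gain is proved for means of exactly finite, possibly growing,
rank and for sub-Gaussian noise. The lower bounds are worst-case over the covariances in
the class, and we do not claim them for each fixed spectrum. We have not identified the
logarithm at $\gamma=1/2$, nor shown that the iterated logarithms in the adaptive results
are necessary. Sample splitting and the use of one visit lose constant factors, and we
have not studied the procedures numerically.

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

Section~\ref{app:pre} proves Proposition~\ref{prop:typ} and five lemmas. The upper and
lower bounds for estimation are in Sections~\ref{app:est} and~\ref{app:lb}, and the
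results on testing in Section~\ref{app:test}.

\subsection{Preliminary results}\label{app:pre}

We use three known inequalities.
\begin{enumerate}[label=(F\arabic*)]
\item \cite[Th.~1.1]{Tropp} Let $G$ be a sum of independent positive $K\times K$ matrices
of norm at most $L$, with $a\preceq\E G\preceq b$. Then $a/2\preceq G\preceq2b$ with
probability at least $1-2Ke^{-a/(8L)}$.
\item \cite[Th.~2.1]{HKZ} If $\E e^{\ip wz}\le e^{\ip w{Aw}/2}$ for all $w$, then
$\PP(\|z\|^2>2\tr A+3t\|A\|)\le e^{-t}$ for $t>0$. The finite-dimensional statement
extends to Hilbert spaces by monotone convergence.
\item \cite[Th.~9]{KL} Let $z_1,\dots,z_N$ be i.i.d.\ in a Hilbert space, with trace-class
covariance $A\preceq1$ and $\E e^{\ip w{z_1}}\le e^{\kappa^2\ip w{Aw}/2}$ for all $w$. If
$t\ge1$ and $\tr A+t\le N$, then with probability at least $1-e^{-t}$,
$\|N^{-1}\sum_iz_i\otimes z_i-A\|\le C_\kappa\{(\tr A+t)/N\}^{1/2}$.
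\end{enumerate}
Let $\df(\lambda)=\tr\{\Sigma(\Sigma+\lambda)^{-1}\}$. This function decreases continuously
from $\infty$ to $0$, and
\begin{equation}\label{eq:df}
p/2\le\df(\lambda_p)\le2p .
\end{equation}
Indeed, with $\ell_l=\ell_l(\Sigma)$, the first $p$ terms $\ell_l/(\ell_l+\lambda_p)$ sum
to at most $p$, and so do the others. If $\ell_p\ge\lambda_p$, each of the first $p$ terms
is at least $1/2$. Otherwise each later term is at least $\ell_l/(2\lambda_p)$, and these
numbers sum to $p/2$.

\begin{proof}[Proof of Proposition~\ref{prop:typ}]
Let $A=(\Sigma+\lambda_p)^{-1/2}$, and let $\Pi$ be the projection onto the orthogonal
complement of $Aa_1,\dots,Aa_R$. The vectors $\Pi A\zeta_r$ are i.i.d.\ Gaussian. By
\eqref{eq:df} their covariance has norm at most one and trace $\tau\in[p/2-R,2p]$. Their
Gram matrix has mean $\tau$ times the identity, and entries of variance at most $4p$. By
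Chebyshev's inequality its least eigenvalue is at least $p/4$ with probability
$1-O(1/p)$. By the Borel--Cantelli lemma this holds, almost surely, for all large $p=2^j$.
For such $p$ and $a=\sum_rv_r(a_r+\epsilon\zeta_r)$ we get
\[
\|Aa\|^2\ge\|\Pi Aa\|^2\ge\epsilon^2p|v|^2/4,\qquad
\|a\|^2\le|v|^2\sum_r\|a_r+\epsilon\zeta_r\|^2 .
\]
The claim follows because $\I_p(V)$ is positive and nondecreasing in $p$.
\end{proof}

Write $\widehat B_h=\widetilde B_h+\Xi_h$, with
$\widetilde B_h=\sum_{\G_h}\omega_i\otimes\mu(T_i)$ and
$\Xi_h=\sum_{\G_h}\omega_i\otimes\xi_i$. Let $B$ be the operator with rows
$\beta_1,\dots,\beta_K$, and let $\mathcal A_h$ be the event
$\{g_{\min}N/2\preceq\sum_{\G_h}\Phi(T_i)\Phi(T_i)^\top\preceq2g_{\max}N\}$.

\begin{lemma}[Least squares weights]\label{lem:ls}
For $K\le\bar K$, $\PP(\mathcal A_h^c)\lesssim n^{-3}$. On $\mathcal A_h$,
$\sum_{\G_h}\omega_i\omega_i^\top\preceq C/n$ and $|\omega_i|^2\le CK/n^2$. Moreover,
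$\E[\|\widetilde B_h-B\|_{\HS}^2\ind_{\mathcal A_h}]\lesssim\B_K^2$.
\end{lemma}

\begin{proof}
By (F1) with $L=C_\phi K$, $\PP(\mathcal A_h^c)\le2Ke^{-c\log^2n}$. The bounds on the
weights follow from their definition. On $\mathcal A_h$,
$\widetilde B_h-B=\sum\omega_i\otimes\{\mu(T_i)-B^*\Phi(T_i)\}$. Its squared norm is at
most $(C/n)\sum\|\mu(T_i)-B^*\Phi(T_i)\|^2$, whose mean is at most $C\B_K^2$.
\end{proof}

\begin{lemma}[Weighted noise]\label{lem:noise}
Let $x_i\in\R^q$ be functions of the visit times with $\sum_ix_ix_i^\top\preceq v$, and let
$A$ be a fixed bounded operator from $\HH$ to a Hilbert space. Given the visit times, with
probability at least $1-e^{-t}$,
\[
\Bigl\|\sum_ix_i\otimes A\xi_i\Bigr\|^2\le
Cv\bigl\{\tr(A\Sigma A^*)+(q+t)\|A\Sigma A^*\|\bigr\}.
\]
The same bound, with $t=0$, holds for the conditional mean.
\end{lemma}

\begin{proof}
For a unit vector $y$, the sum $\sum_i(y^\top x_i)A\xi_i$ satisfies the condition of (F2)
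with the operator $\kappa^2vA\Sigma A^*$. Take a union bound over a $1/2$-net of the unit
sphere with at most $5^q$ points. Integration in $t$ gives the last claim.
\end{proof}

For a group of $N$ subjects and a map $f:[0,1]\to\HH$, write
$D_f=N^{-1}\sum_if(T_i)\otimes f(T_i)$. Define $\lambda^\circ$ by $\df(\lambda^\circ)=18p$,
and put $\Sigma_\circ=\Sigma+\lambda^\circ$. By \eqref{eq:df}, $\lambda^\circ\le\lambda_p$.

\begin{lemma}[Whitening from contaminated residuals]\label{lem:white}
There is $c_0>0$ such that the following holds for $p\le c_0n$. Let $f$ be a fixed map with
values in a subspace of dimension at most $2p$, and let $W$ be given by \eqref{eq:W} with
$e_i=\xi_i+f(T_i)$. With probability at least $1-Ce^{-cn}$,
\begin{equation}\label{eq:iso}
c(\Sigma_\circ+D_f)\preceq W^{-1}\preceq C(\Sigma+\lambda_p+D_f).
\end{equation}
On this event, $Q=W^{1/2}\Sigma W^{1/2}$ and an independent pair $(T,\xi)$ satisfy
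\begin{equation}\label{eq:Q}
\|Q\|\le C,\qquad\tr Q\le Cp,\qquad
\E\bigl[\|\xi\|_W^2\ind\{\|\xi\|_W^2>n/4\}\mid T,W\bigr]\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z:\HH\to\R^N$ have rows $N^{-1/2}\Sigma_\circ^{-1/2}\xi_i$. Let $\Pi$ be the
projection of $\R^N$ onto $\{(\ip{f(T_i)}w)_i:w\in\HH\}$. It has rank at most $2p$ and
depends only on the visit times. Let $\Pi_0$ be the projection of $\HH$ onto the orthogonal
complement of the first $p$ eigenvectors of $\Sigma$. If $c_0$ is small, then with
probability at least $1-Ce^{-cn}$,
\[
\|Z^*Z-\Sigma\Sigma_\circ^{-1}\|\le\tfrac18,\qquad\|\Pi Z\|^2\le\tfrac18,\qquad
\tr Z^*Z\ge9p,\qquad\frac1N\sum_i\|\Pi_0\xi_i\|^2\le2p\lambda_p .
\]
The first bound is (F3), and the second is Lemma~\ref{lem:noise}. The last two follow from
Bernstein's inequality. Indeed, for any $A$, $\|A\xi\|^2/\E\|A\xi\|^2$ is a convex
combination of squares of standardized sub-Gaussian variables, so its sub-exponential norm
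is at most $C\kappa^2$.

Since $1-\Pi$ removes $f$ from the residuals,
$\widehat\Sigma\succeq\Sigma_\circ^{1/2}Z^*(1-\Pi)Z\Sigma_\circ^{1/2}$. This has two
consequences. First, $\widehat\Sigma+\lambda^\circ\succeq\frac34\Sigma_\circ$. Second,
$\ell_l(\widehat\Sigma)\ge\lambda^\circ\ell_l(Z^*(1-\Pi)Z)$ for all $l$. As
$\|Z\|^2\le9/8$,
\[
3p\,\lambda_{3p}(\widehat\Sigma)\ge\lambda^\circ(9p-p/4-27p/8)\ge3p\lambda^\circ .
\]
In the other direction, $3p\lambda_{3p}(\widehat\Sigma)$ is at most the trace of
$\widehat\Sigma$ on any subspace of codimension at most $3p$. Take the orthogonal
complement of the values of $f$ and of the first $p$ eigenvectors. This gives
$\lambda_{3p}(\widehat\Sigma)\le\lambda_p$. Finally,
$N^{-1}\sum\xi_i\otimes\xi_i\preceq\frac98\Sigma_\circ$ yields
\[
\widehat\Sigma\preceq\tfrac94\Sigma_\circ+2D_f,\qquad
D_f\preceq2\widehat\Sigma+\tfrac94\Sigma_\circ\preceq5(\widehat\Sigma+\lambda^\circ).
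\]
This proves \eqref{eq:iso}, with absolute constants. Hence $W\preceq C\Sigma_\circ^{-1}$,
which gives the first two bounds in \eqref{eq:Q}. By (F2), $\|\xi\|_W^2>C(p+t)$ has
conditional probability at most $e^{-t}$. Decreasing $c_0$ so that $Cp\le n/8$ gives the
third.
\end{proof}

\begin{lemma}[Leverage of a new visit]\label{lem:lev}
Let $f$ be square integrable, with values in a subspace of dimension at most $R$. For $T$
independent of the group, put
$\Lambda_f=\E[\min\{\ip{f(T)}{(D_f+\lambda^\circ)^{-1}f(T)},N\}\mid D_f]$. Then
$\E\Lambda_f\le2R$ and $\E[\Lambda_f\tr D_f]\le2R\,\E\|f(T)\|^2$.
\end{lemma}

\begin{proof}
Number the visits of the group from $1$ to $N$, and put $T_{N+1}=T$, $f_i=f(T_i)$ and
\[
h_i=\Bigl\langle f_i,\Bigl(\sum_{k\le N+1}f_k\otimes f_k+N\lambda^\circ\Bigr)^{-1}f_i
\Bigr\rangle,\qquad U=\sum_{k\le N+1}\|f_k\|^2 .
\]
Then $\sum_ih_i\le R$. By the Sherman--Morrison formula, $h_{N+1}=x/(1+x)$ with
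$Nx=\ip{f(T)}{(D_f+\lambda^\circ)^{-1}f(T)}$. So the minimum defining $\Lambda_f$ is at
most $2Nh_{N+1}$. By exchangeability, $\E h_{N+1}\le R/(N+1)$ and
$\E[h_{N+1}U]\le R\,\E\|f(T)\|^2$. It remains to use $\tr D_f\le U/N$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $V$ be finite-dimensional and let $D\succeq0$ have range in $V$. For $a\in V$,
$\ip a{(\Sigma+\lambda_p+D)^{-1}a}\ge\ip a{(1/\I_p(V)+D)^{-1}a}$.
\end{lemma}

\begin{proof}
Let $A=\Sigma+\lambda_p$, and let $J$ be the inverse of the compression of $A^{-1}$ to
$V$, so that $J\preceq1/\I_p(V)$. For $x\in V$, the vector $w=A^{-1}Jx$ has projection $x$
on $V$, and $\ip w{Aw}=\ip x{Jx}$. Therefore
\[
\ip a{(A+D)^{-1}a}\ge2\ip aw-\ip w{(A+D)w}=2\ip ax-\ip x{(J+D)x}.
\]
Maximize over $x$.
\end{proof}

\subsection{Proofs for the mean estimators}\label{app:est}

\begin{proof}[Proof of Theorem~\ref{thm:risk}]
The final projection does not increase the loss, and bounds it by $4n^2$. Events of
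probability $O(n^{-3})$ therefore contribute $O(1/n)$ to the risk. The bound for
$\widehat\mu_K$ now follows from Lemma~\ref{lem:ls}. For the main bound, write $V=V_\mu$,
$\I=\I_p(V)$ and $\theta=\sqrt{Kp}/n$, so that $K/n\le\theta\le1$.

\textbf{Step 1: the whitening operator.} We have $e_i=\xi_i+f(T_i)-h(T_i)$, where
$f=\mu-\widetilde B_1^*\Phi$ takes values in $V$ and $h=\Xi_1^*\Phi$. Given $\G_1$, the map
$f-h$ is fixed, with values in a space of dimension at most $R+K\le2p$. We restrict to the
event on which $\mathcal A_1,\dots,\mathcal A_4$ hold,
$\|\Xi_1\Sigma_\circ^{-1/2}\|\le C$, and \eqref{eq:iso} holds for $f-h$ on $\G_2$. By
Lemmas~\ref{lem:ls}, \ref{lem:noise} (with $t=n$) and \ref{lem:white}, its complement has
probability $O(n^{-3})$. On this event
$D_h\preceq2g_{\max}\Xi_1^*\Xi_1\preceq C\Sigma_\circ$. Hence \eqref{eq:iso} also holds
for $f$, the bounds \eqref{eq:Q} hold, and $\sup_t\|h(t)\|_W^2\le CK$. Below, $\E_3$ is the
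expectation over $\G_3$, restricted to $\mathcal A_3$, given $\G_1$ and $\G_2$.

\textbf{Step 2: the matrix $\widehat S$.} Let $S=\widetilde B_3W\widetilde B_3^*$, which
has rank at most $R$. We claim that there are a random number $\vartheta\ge0$ and a random
matrix $E\succeq0$ with
\begin{equation}\label{eq:sand}
\tfrac12S-\vartheta-E\preceq\widehat S\preceq\tfrac32S+\vartheta+E,\qquad
\E_3\vartheta\lesssim\theta,\qquad\E_3\tr E\lesssim\frac Kn(1+\Lambda_f).
\end{equation}
With all sums over $\G_3$, decompose
\[
\widehat S-S=\bigl(\widetilde B_3W\Xi_3^*+\Xi_3W\widetilde B_3^*\bigr)
+\sum_{i\ne i'}\ip{\xi_i}{W\xi_{i'}}\omega_i\omega_{i'}^\top
-\sum_i\Delta_i\omega_i\omega_i^\top,
\]
where $\Delta_i=\min\{\|e_i\|_W^2,n\}-\|\xi_i\|_W^2$.

\emph{Cross term.} Let $\Pi$ be the projection onto $W^{1/2}V$. The rows of
$\widetilde B_3$ lie in $V$, so the first term and its negative are
$\preceq S/2+2\|\Xi_3W^{1/2}\Pi\|^2$. By Lemma~\ref{lem:noise} and \eqref{eq:Q},
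$\E_3\|\Xi_3W^{1/2}\Pi\|^2\lesssim(R+K)/n\lesssim\theta$.

\emph{Off-diagonal term.} For $I\subset\G_3$ let $\Xi_I=\sum_{i\in I}\omega_i\otimes\xi_i$.
The second term is four times the average of $\Xi_IW\Xi_{I^c}^*$ over all subsets $I$. Given
the visit times, $\Xi_I$ and $\Xi_{I^c}$ are independent. Apply Lemma~\ref{lem:noise} to
$\Xi_I$ with $A=\Xi_{I^c}W$, which has rank at most $K$, and then to $\Xi_{I^c}$ with
$A=\Sigma^{1/2}W$. This gives
\[
\E_3\|\Xi_IW\Xi_{I^c}^*\|^2\lesssim\frac Kn\,\E_3\|\Xi_{I^c}W\Sigma^{1/2}\|^2
\lesssim\frac Kn\cdot\frac{\tr Q^2+K\|Q\|^2}n\lesssim\theta^2 .
\]

\emph{Diagonal term.} Put $\delta_i=f(T_i)-h(T_i)$ and, with $0/0=0$,
\[
y_i=\ip{\xi_i}{W\delta_i}^2/\|\delta_i\|_W^2+(\|\xi_i\|_W^2-n)_+ .
\]
By \eqref{eq:Q}, the mean of $y_i$ given the visit times is at most $C$. Expanding
$\|\xi_i+\delta_i\|_W^2$ and using $2|ab|\le a^2+b^2$, we find
\[
|\Delta_i|\le\min\{2\|\delta_i\|_W^2,n\}+y_i\le CK+4\min\{\|f(T_i)\|_W^2,n\}+y_i .
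\]
The part $CK$ contributes a matrix of norm at most $CK/n\le C\theta$. The rest defines
$E=\sum_i(4\min\{\|f(T_i)\|_W^2,n\}+y_i)\omega_i\omega_i^\top$. Since
$|\omega_i|^2\le CK/n^2$ and $W\preceq C(D_f+\lambda^\circ)^{-1}$, the bound on
$\E_3\tr E$ follows. This proves \eqref{eq:sand}.

\textbf{Step 3: the projection.} Let $P^\perp=1-\widehat P$. By \eqref{eq:sand} and Weyl's
inequality, $\ell_{R+j}(\widehat S)\le\vartheta+\ell_j(E)$ for $j\ge1$. So
$P^\perp\widehat SP^\perp\preceq\vartheta+E_1$, with $E_1\succeq0$ and $\tr E_1\le\tr E$.
The lower bound in \eqref{eq:sand} then gives
\[
P^\perp SP^\perp\preceq4\vartheta+E_2,\qquad E_2\succeq0,\quad\tr E_2\le4\tr E .
\]
Let $W_V$ be the compression of $W$ to $V$, and $F=P^\perp\widetilde B_3W_V^{1/2}$. Then
$FF^*=P^\perp SP^\perp$. As $F^*F$ has the same nonzero eigenvalues,
$\tr(F^*F-4\vartheta)_+\le4\tr E$. Consequently,
\[
\|P^\perp\widetilde B_3\|_{\HS}^2=\tr(F^*FW_V^{-1})
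\le4\vartheta\tr W_V^{-1}+4\|W_V^{-1}\|\tr E .
\]
By \eqref{eq:iso} and Lemma~\ref{lem:comp}, $W_V^{-1}\preceq C(1/\I+D_f)$ on $V$. Hence
\[
\E_3\|P^\perp\widetilde B_3\|_{\HS}^2\lesssim
\theta\Bigl(\frac R\I+\tr D_f\Bigr)+\frac Kn(1+\Lambda_f)\Bigl(\frac1\I+\tr D_f\Bigr).
\]
Integrate over $\G_2$ by Lemma~\ref{lem:lev}, and then over $\G_1$, where
Lemma~\ref{lem:ls} gives $\E[\|f(T)\|^2\ind_{\mathcal A_1}]\lesssim\B_K^2$. The result is
at most a constant times
\[
\theta\Bigl(\frac R\I+\B_K^2\Bigr)+\frac{RK}n\Bigl(\frac1\I+\B_K^2\Bigr)
\le2\Bigl(\frac{R\theta}\I+\B_K^2\Bigr).
\]

\textbf{Step 4: the final fit.} We have
\[
\widehat P\widehat B_4-B=\widehat P\Xi_4+\widehat P(\widetilde B_4-B)
+P^\perp(\widetilde B_3-B)-P^\perp\widetilde B_3 .
\]
The projection $\widehat P$ is independent of $\G_4$. So the conditional mean of
$\|\widehat P\Xi_4\|_{\HS}^2$ is at most
$\kappa^2\sum_{\G_4}|\widehat P\omega_i|^2\lesssim R/n$. Lemma~\ref{lem:ls} bounds the next
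two terms, and Step~3 the last. Adding the truncation error $\B_K^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:upper}]
We have $\B_K^2\le C_sK^{-2s}\lesssim\mathcal R_n^*$. Since $\mathcal R_n^*\ge1/n$ and
$s>1/2$, also $K\le n^{1/(2s)}\le\min\{\bar K,p_n\}$ for $n$ large. If
$\mathcal R_n^*=n^{-2s/(2s+1)}$ or $K\le R$, then $K/n\le\mathcal R_n^*$, and we use
$\widehat\mu_K$. Otherwise $R<K\le(n/R)^{1/(2s)}\le n/R$ and $K\le\psi_n^{-1/(2s)}$, and
Theorem~\ref{thm:risk} applies. For $\gamma\le1/2$ take $p=K$. The last term of the bound
is then of order at most $RK^{1-\gamma}/n\le\psi_n$. For $\gamma>1/2$ take $p=p_n$, which
gives $R\sqrt K/n^{\gamma+1/2}\le\psi_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
We may restrict to $\mathcal A_5$. Condition on $\G_1,\dots,\G_4$ and on the visit times
of $\G_5$. Write $\widehat f=\widehat\mu^{\rm ad}$ and $\widetilde\mu=\widetilde B_5$, fix
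a candidate $f_0$, and put $z_f=\ip{\Xi_5}{f-f_0}/\|f-f_0\|$. By Assumption~\ref{ass} and
Lemma~\ref{lem:ls}, $z_f$ is sub-Gaussian with variance factor $C/n$. The definition of
$\widehat f$ gives
\[
\|\widehat f-\widetilde\mu\|^2+\operatorname{pen}(\widehat f)\le
\|f_0-\widetilde\mu\|^2+\operatorname{pen}(f_0)+\tfrac14\|\widehat f-f_0\|^2
+4z_{\widehat f}^2 ,
\]
and therefore
\[
\tfrac12\|\widehat f-\widetilde\mu\|^2\le\tfrac32\|f_0-\widetilde\mu\|^2
+\operatorname{pen}(f_0)+\sum_f\{4z_f^2-\operatorname{pen}(f)\}_+ .
\]
The mean of the sum is at most
$(C/n)\sum_{l,r}(2^l+1)(l+2)e^{-c(l^2+r)}\lesssim1/n$. Also
$\E[\|\widetilde\mu-\mu\|^2\ind_{\mathcal A_5}]\lesssim\bar K^{-2s}\lesssim1/n$. Thus
$\E\|\widehat f-\mu\|^2\lesssim\E\|f_0-\mu\|^2+\operatorname{pen}(f_0)$.

At the highest level, consecutive values of $n^{j2^{-l}}$ have ratio at most $e$. So this
level contains the estimator used in Corollary~\ref{cor:upper}, with a penalty of order at
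most $\mathcal R_n^*+(\log\log n)^2/n$. This proves the first claim. Now let $R$ be fixed.
If $R=\infty$ or $\gamma<1/2+1/(4s)$, then $n\mathcal R_n^*$ grows like a power of $n$, and
the second claim follows. If $R<\infty$ and $\gamma>1/2+1/(4s)$, fix a dyadic rational $q$
with $1/(2s)<q<\min\{1,2\gamma-1\}$, and take $K=\lfloor n^q\rfloor$. The candidate
$\widehat\mu_{K,p_n,R}$ appears at a fixed level, and its risk is $O(1/n)$ by
Theorem~\ref{thm:risk}.
\end{proof}

\subsection{Proof of the minimax lower bound}\label{app:lb}

We take $X_i=0$, i.i.d.\ uniform visit times, and i.i.d.\ Gaussian errors independent of
the visit times. We first describe a family that serves for both estimation and testing.

\subsubsection*{A family with hidden noiseless directions}

Let $R\le d_0\le M$ and $d_j=2^jd_0$, and let $J$ be the least $j\ge1$ with $d_j\ge M$.
Put
\[
\iota_j=16\,\mathfrak c\,(4d_j)^\gamma,\qquad\sigma_0^{-2}=\iota_0+2R,\qquad
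\mathfrak S=\sum_{j=1}^J\iota_j^2/d_j .
\]
Then $\mathfrak S\asymp d_0^{2\gamma-1}$ for $\gamma<1/2$,
$\mathfrak S\asymp n^{2\gamma-1}$ for $\gamma>1/2$, and $\mathfrak S\lesssim\log n$ for
$\gamma=1/2$. Identify $\HH$ with
$\R^R\oplus\R^{d_1}\oplus\dots\oplus\R^{d_J}\oplus\R^M\oplus\R^R\oplus\ell^2$. The
parameters are a function $b:[0,1]\to\R^R$, matrices $V_j\in\{-1,1\}^{d_j\times R}$ and a
matrix $U\in\R^{R\times M}$. A profile at time $t$ has the blocks
\begin{gather*}
Y^0=b(t)+\sigma_0Z^0,\qquad
Y^j=\sigma_j\bigl\{(\iota_j/d_j)^{1/2}V_jb(t)+Z^j\bigr\}\quad(1\le j\le J),\\
Y^*=\sigma_*Z^*,\qquad Y^\dagger=\eta\,b(t)+UY^*,\qquad
Y^\infty\sim\mathcal N(0,\Sigma_\infty).
\end{gather*}
The $Z$'s are standard Gaussian vectors, independent of each other and of $Y^\infty$, and
$\Sigma_\infty$ has infinite rank. Thus $\mu(t)=Lb(t)$ for a linear map $L$, and the rank
is at most $R$. Call $(V_1,\dots,V_J,U)$ \emph{admissible} if $\|U\|\le1$ and
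$|V_jv|^2\ge d_j|v|^2/4$ for all $j$ and $v$. We choose the positive numbers
$\sigma_1,\dots,\sigma_J,\sigma_*,\eta$ and then $\Sigma_\infty$, in this order, so small
that, for all admissible parameters, $\|Lv\|^2\le2|v|^2$ and the total noise variance in
the blocks after block $j$ is at most $\sigma_j^2$, for $0\le j\le J$. In particular
$\tr\Sigma\le(R+1)\sigma_0^2\le1$.

\begin{lemma}\label{lem:family}
\begin{enumerate}[label=(\roman*)]
\item For every such $\eta$, $\Sigma_\infty$ can be chosen so that all admissible
parameters satisfy $\I_p(V_\mu)\ge\mathfrak cp^\gamma$ for all $p\ge R$.
\item Let $(b,V_1,\dots,V_J)$ have a prior with finite support, and let $U$ be independent
of it, with i.i.d.\ centered nondegenerate Gaussian entries. As $\eta\to0$, the joint law
of $(b,V_1,\dots,V_J)$ and the data converges in total variation to its value at $\eta=0$,
uniformly in $\Sigma_\infty$.
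\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $n_j=R+d_1+\dots+d_j$ for $0\le j\le J$, and $n_{J+1}=n_J+M+R$. Then
$n_{j+1}\le4d_j$. Let $a=Lv$. If $n_j\le p<n_{j+1}$, then $\lambda_p\le\sigma_j^2$, and
block $j$ alone gives
\[
\ip a{(\Sigma+\lambda_p)^{-1}a}\ge\iota_j|v|^2/8\ge\mathfrak c\,p^\gamma\|a\|^2 .
\]
Now let $p\ge n_{J+1}$. The vector $w$ with blocks $w^*=-U^\top v$ and $w^\dagger=v$, and
zero elsewhere, satisfies $\Sigma w=0$, $\|w\|^2\le2|v|^2$ and $\ip wa=\eta|v|^2$. By the
Cauchy--Schwarz inequality, $\I_p(V_\mu)\ge\eta^2/(4\lambda_p)$. Since
$\lambda_p\le\sum_{l>p-n_{J+1}}\ell_l(\Sigma_\infty)$, it suffices that the eigenvalues of
$\Sigma_\infty$ be small and decay fast enough.

(ii) Condition on $b$, the $V_j$, the visit times and all blocks except $Y^\dagger$. The
$M\times M$ matrix $\mathbf Y$ whose rows are the $M$ observed blocks $Y^*$ is almost
surely invertible. The $R$ coordinates of $Y^\dagger$, each viewed as a vector over the
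$M$ visits, are independent Gaussian vectors. Their covariance is a fixed multiple of
$\mathbf Y\mathbf Y^\top$, and their means are proportional to $\eta$. So the conditional
total variation distance tends to zero, and dominated convergence concludes. The block
$Y^\infty$ is independent of everything else.
\end{proof}

Let $R\le K\le\bar K$. We use the prior
\[
b_r=\delta\sum_{k\le K}\varsigma_{kr}\phi_k\qquad(1\le r\le R),
\]
where the $\varsigma_{kr}$ and the entries of the $V_j$ are independent uniform signs. The
smoothness condition holds if $2RK^{2s+1}\delta^2\le C_s$. Fix $\epsilon>0$. If $R=1$, the
condition on the $V_j$ always holds. In general, by (F3), it fails with probability at most
$\sum_je^{-cd_j}$ when $d_0\ge C_1R$ and $C_1$ is large. Taking $C_1$ large and the entries
of $U$ of small variance, the parameters are admissible with probability at least
$1-\epsilon$. We take $\eta$ so small that the distance in Lemma~\ref{lem:family}(ii) is at
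most $\epsilon$. At $\eta=0$ the last three blocks are independent of $b$, of the $V_j$ and
of the other blocks, so they can be ignored. Finally, by (F1), the event
$\mathcal A=\{\sum_{i,j}\Phi(T_{ij})\Phi(T_{ij})^\top\preceq2M\}$ has probability at least
$1-\epsilon$ for $n$ large.

\begin{lemma}\label{lem:kl}
For $u\in\R^M$ let $P_u=\frac12\mathcal N(u,1)+\frac12\mathcal N(-u,1)$. With
$\varrho=\max\{|u|,|u'|\}$, we have $\mathrm{KL}(P_u\|P_{u'})\le C\varrho^2|u-u'|^2$, for
an absolute constant $C$.
\end{lemma}

\begin{proof}
By convexity the divergence is at most $|u-u'|^2/2$, which suffices if $\varrho\ge1$. Let
$\varrho<1$. The density of $P_u$ with respect to $P_0$ is
$q_u(y)=e^{-|u|^2/2}\cosh(u^\top y)\ge e^{-1/2}$, and
$\int q_uq_{u'}\,\mathrm dP_0=\cosh(u^\top u')$. Bounding the divergence by the $\chi^2$
divergence, we get
\[
\mathrm{KL}(P_u\|P_{u'})\le e^{1/2}\int(q_u-q_{u'})^2\,\mathrm dP_0
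=e^{1/2}\sum_{m\ge1}\frac{|u^{\otimes2m}-u'^{\otimes2m}|^2}{(2m)!}.
\]
Now use $|u^{\otimes2m}-u'^{\otimes2m}|\le2m\varrho^{2m-1}|u-u'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The upper bound is Corollary~\ref{cor:upper}. With $v_n=n^{-2s/(2s+1)}$, it suffices to
prove the lower bounds $\min\{v_n,R/n\}$ and $\min\{v_n,\psi_n\}$ separately.

\textbf{Step 1: the first bound.} Let $K=\min\{R,\lceil n^{1/(2s+1)}\rceil\}$ and
$\delta^2=c/n$. In $\R\oplus\R^K\oplus\ell^2$, take
$\beta_k=\delta(\varsigma_k,\mathbf e_k,0)$ for $k\le K$ and $\beta_k=0$ otherwise. Here
$\varsigma_k=\pm1$ and $(\mathbf e_k)$ is the canonical basis of $\R^K$. Let the noise have
covariance $\frac12\oplus0\oplus\Sigma_\infty$. The middle block carries at least a
fraction $1/(K+1)$ of the squared norm of any $a\in V_\mu$. Hence
$\I_p(V_\mu)\ge1/\{(K+1)\lambda_p\}$, where
$\lambda_p\le\sum_{l\ge p}\ell_l(\Sigma_\infty)$. For small $c$ and suitable
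$\Sigma_\infty$, all these distributions lie in $\mathcal P(s,\gamma,R)$. Changing one sign
gives a divergence $4M\delta^2\le1/2$. Assouad's lemma yields the bound
$cK\delta^2\asymp\min\{v_n,R/n\}$.

\textbf{Step 2: the second bound.} By Step~1 we may assume $R\le n^{1/(2s+1)}$ and
$\psi_n\ge1/n$. Let $\rho=\min\{v_n,\psi_n\}$ and $K=\lceil\rho^{-1/(2s)}\rceil$. Then
$R\le K\le n^{1/(2s)}+1$. We use the family above with $d_0=C_1K$ and $\epsilon=1/24$.

First let $\eta=0$. Fix $(k,r)$. Condition on visit times in $\mathcal A$, on all signs of
$b$ except $\varsigma_{kr}$, and on all columns of the $V_j$ except the $r$th. We compare
the two values of $\varsigma_{kr}$. Block $0$ contributes at most $4M\delta^2/\sigma_0^2$
to the divergence. In block $j$, subtract the known terms and divide by $\sigma_j$. The
$d_j$ coordinates, viewed as vectors over the visits, are then independent with law $P_u$,
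where $u$ lists the values of $(\iota_j/d_j)^{1/2}b_r$ at the visit times. Under the two
hypotheses,
\[
|u|^2,\ |u'|^2\le2MK\delta^2\iota_j/d_j,\qquad|u-u'|^2\le8M\delta^2\iota_j/d_j .
\]
By Lemma~\ref{lem:kl}, the total divergence is at most
$C\{M\delta^2(\iota_0+R)+M^2\delta^4K\mathfrak S\}$. Moreover
$\iota_0\le\iota_1\le\sqrt{d_1\mathfrak S}\lesssim\sqrt{K\mathfrak S}$. So for
\[
\delta^2=c\min\Bigl\{\frac1{nR},\ \frac1{n\sqrt{K\mathfrak S}},\
\frac1{RK^{2s+1}}\Bigr\}
\]
with $c$ small, the divergence is at most $1/2$ and the smoothness condition holds. By
Pinsker's inequality, any guess of $\varsigma_{kr}$ is wrong with conditional probability
at least $1/4$.

An estimator $\widehat\mu$ provides guesses through the signs of its coefficients in
block~$0$, and each wrong guess adds at least $\delta^2$ to its loss. Return to $\eta>0$
and count errors only when the parameters are admissible. The expected fraction of errors
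is still at least $1/4-3\epsilon=1/8$. The minimax risk is therefore at least
\[
\frac{RK\delta^2}8\asymp
\min\Bigl\{\frac Kn,\ \frac Rn\sqrt{\frac K{\mathfrak S}},\ K^{-2s}\Bigr\}.
\]
Here $K/n\ge v_n\ge\rho$ and $K^{-2s}\asymp\rho$. The middle term is of order
$RK^{1-\gamma}/n$ for $\gamma<1/2$, and $R\sqrt K/n^{\gamma+1/2}$ for $\gamma>1/2$. Both
are at least $\psi_n$, because $K\ge\psi_n^{-1/(2s)}$. For $\gamma=1/2$ we lose at most a
factor $\sqrt{\log n}$.
\end{proof}

\subsection{Proofs for testing the mean}\label{app:test}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
(i) Under $H_0$, given $\G_1$ and $\G_2$, the $x_i$ are independent and symmetric, since
$x_i$ is an odd function of $Y_i$. Condition also on their absolute values. By Hoeffding's
inequality, \eqref{eq:test} holds for a given pair with probability at most
$e^{-t_{jl}^2/2}$. These numbers sum to at most $\mathfrak a$.

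(ii) Constants may now depend on $R,\mathfrak a,\mathfrak b$. We use the pair $(j,0)$ if
$\I_{p_n}(V_\mu)\le\sqrt n$, and $(j,l_0)$ otherwise. Let $t=\max\{1,t_{jl}\}$. Then
$t^2\lesssim\log\log(16K)\lesssim K$ and $t^2K/n\to0$, uniformly in $K\le\bar K$.

\textbf{Step 1: a sufficient condition.} Condition on $\G_1$. Let $m$ be the mean of
$\Phi(T)\otimes Z$ and $\mathcal C$ its second moment operator, in the Hilbert space of
Hilbert--Schmidt operators. In this proof $\|m\|$ is the norm in that space. The average
$\bar x$ of the $x_i$ is the inner product of two independent sample means. So
$\E\bar x=\|m\|^2$ and
\[
\operatorname{Var}\bar x\le2v,\qquad\E\Bigl[N^{-2}\sum_ix_i^2\Bigr]\le v,\qquad
v=\|m\|^2\|\mathcal C\|/N+\|\mathcal C\|_{\HS}^2/N^2 .
\]
By the inequalities of Chebyshev and Markov, \eqref{eq:test} holds with probability at
least $1-\mathfrak b/2$ provided that, for a large constant $C_2$,
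\begin{equation}\label{eq:suff}
n\|m\|^2>C_2\bigl(t^2\|\mathcal C\|+t\|\mathcal C\|_{\HS}\bigr).
\end{equation}

\textbf{Step 2: the signal.} Let $\pi:[0,1]\to[0,1]$ satisfy $\E[1-\pi(T)]\le C/n$, and put
$B_\pi=\E[\pi(T)\Phi(T)\otimes\mu(T)]$. Since $\|B^*\Phi\|^2\le C_\phi K\|B\|_{\HS}^2$
pointwise,
\[
\|B_\pi\|_{\HS}\|B\|_{\HS}\ge\E\bigl[\pi(T)\ip{\mu(T)}{B^*\Phi(T)}\bigr]
\ge(g_{\min}-CK/n)\|B\|_{\HS}^2-g_{\max}\B_K\|B\|_{\HS}.
\]
By hypothesis $\B_K$ is a small fraction of $\|\mu\|$. Hence
$\|B_\pi\|_{\HS}\ge c\|\mu\|$ for $n$ large.

\textbf{Step 3: the case $l=0$.} Step~2 with $\pi=1$ gives $\|m\|\ge c\|\mu\|$. Separating
noise and signal gives
$\mathcal C\preceq2\kappa^2g_{\max}(\mathrm{Id}_K\otimes\Sigma)+\mathcal C'$, where
$\mathcal C'\succeq0$ and $\tr\mathcal C'\lesssim K\|\mu\|^2$. The right side of
\eqref{eq:suff} is thus at most $C(t\sqrt K+t^2K\|\mu\|^2)$. So \eqref{eq:suff} holds when
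$\|\mu\|^2\ge Ct\sqrt K/n$ and $n$ is large.

\textbf{Step 4: the case $l=l_0$.} Apply Lemmas~\ref{lem:white} and~\ref{lem:lev} with
$f=\mu$, and then Markov's inequality. With probability at least $1-\mathfrak b/2$, the
group $\G_1$ is such that \eqref{eq:iso} and \eqref{eq:Q} hold, $\Lambda_\mu\le C$ and
$\tr D_\mu\le C\|\mu\|^2$. Fix such a group. Write $u=W^{1/2}\mu(T)$, $\zeta=W^{1/2}\xi$
and $\chi=\ind\{\|u+\zeta\|^2\le n\}$, so that $Z=\chi(u+\zeta)$. Then
$\E\min\{\|u\|^2,n\}\le C$. Together with \eqref{eq:Q}, this gives
\begin{gather*}
\E[1-\chi]\le\PP(\|u\|^2>n/4)+\PP(\|\zeta\|^2>n/4)\le C/n,\\
\E[\chi\|u\|^2]\le3\,\E\min\{\|u\|^2,n\}
+10\,\E\bigl[\|\zeta\|^2\ind\{\|\zeta\|^2>n/4\}\bigr]\le C .
\end{gather*}
Therefore $\mathcal C\preceq2\kappa^2g_{\max}(\mathrm{Id}_K\otimes Q)+\mathcal C'$, with
$\mathcal C'\succeq0$ and $\tr\mathcal C'\le CK$. It follows that $\|\mathcal C\|\le CK$ and
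$\|\mathcal C\|_{\HS}\le C\sqrt{Kn}$. The right side of \eqref{eq:suff} is at most
$Ct\sqrt{Kn}$.

Let $\pi(T)=\E[\chi\mid T]$. Then $m=B_\pi W^{1/2}-\E[\Phi(T)\otimes(1-\chi)\zeta]$. By the
Cauchy--Schwarz inequality,
$\|\E[(1-\chi)\zeta\mid T]\|^2\le\kappa^2\|Q\|\{1-\pi(T)\}$. By Bessel's inequality, the
second term of $m$ has squared norm at most $C/n$. The rows of $B_\pi$ lie in $V_\mu$. So
\eqref{eq:iso}, Lemma~\ref{lem:comp} and Step~2 give, with $\I=\I_{p_n}(V_\mu)$,
\[
\|m\|^2\ge\frac{c\|B_\pi\|_{\HS}^2}{1/\I+\tr D_\mu}-\frac Cn
\ge c\min\{\I\|\mu\|^2,1\}-\frac Cn .
\]
Since $n^{-1/2}\le t\sqrt{K/n}\to0$, condition \eqref{eq:suff} holds when
$\I\|\mu\|^2\ge Ct\sqrt{K/n}$ and $n$ is large. This proves (ii).

The design entered only through $|\Phi|^2\le CK$, $c\preceq\E\Phi\Phi^\top\preceq C$ and
$\E\|\mu(T)-B^*\Phi(T)\|^2\le C\B_K^2$. These also hold for the differences in
Remark~\ref{rem:const}. For the lower bound, note that $\int f=0$ implies
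$\operatorname{Var}f(T)\ge g_{\min}\int f^2$. The noise $\xi-\xi'$ satisfies
Assumption~\ref{ass}(iii) with covariance $2\Sigma$. This justifies the remark.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
(i) Over $\mathcal P(s,\gamma,R)$, the preceding proof shows that a suitable pair, with
threshold at most $t$, has the required power when
$\|\mu\|^2\ge C\{K^{-2s}+t\sqrt K/n^{\bar\gamma+1/2}\}$. Choose a dyadic
$K\asymp(n^{\bar\gamma+1/2}/t)^{2/(4s+1)}$, which is at most $\bar K$ because
$\bar\gamma<2s$. The condition becomes $\|\mu\|^2\ge C\rho_n^2t^{4s/(4s+1)}$. For the test
\eqref{eq:test} we can take $t^2\asymp\log\log n$. The test that uses only this pair, with
threshold $\{2\log(1/\mathfrak a)\}^{1/2}$, has level $\mathfrak a$ and a bounded $t$.

(ii) Use the family of Section~\ref{app:lb} with $R=d_0=1$ and
$K=\lceil\rho_n^{-1/s}\rceil$. Under the null take $b=0$, with the same prior on $U$. At
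$\eta=0$, given visit times in $\mathcal A$, the second moment of the likelihood ratio
between the two mixtures is
\[
\E\exp\Bigl\{x\Bigl(\sigma_0^{-2}+\sum_{j=1}^J\frac{\iota_j}{d_j}V_j^\top V_j'\Bigr)\Bigr\}
\le\E\exp\bigl(x\sigma_0^{-2}+\mathfrak Sx^2/2\bigr),
\qquad x=\sum_{i,j}b(T_{ij})b'(T_{ij}).
\]
Primes denote independent copies, and we used $\cosh y\le e^{y^2/2}$. Given $b'$, the
variable $x$ is a weighted sum of independent signs. On $\mathcal A$ it is sub-Gaussian
with variance factor $v=4M^2K\delta^4$. Since $\sigma_0^{-4}\lesssim\mathfrak S$, the
second moment is at most $1+\epsilon^2$ as soon as $\mathfrak Sv$ is small enough. This
requirement and the smoothness condition are met by
\[
K\delta^2=c\min\Bigl\{K^{-2s},\ \frac1n\sqrt{\frac K{\mathfrak S}}\Bigr\}.
\]
We have $\|\mu\|^2\ge K\delta^2$. This is of order $\rho_n^2$ for $\gamma\ne1/2$, and at
least of order $\rho_n^2/\sqrt{\log n}$ for $\gamma=1/2$. Accounting for $\mathcal A^c$ and
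for $\eta>0$, the two mixtures are at total variation distance at most $3\epsilon$. Each
gives mass at most $\epsilon$ to inadmissible parameters. So a test of level $\mathfrak a$
has power at most $(\mathfrak a+4\epsilon)/(1-\epsilon)$ at some admissible alternative.
This is below $1-\mathfrak b$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
By Proposition~\ref{prop:typ}, $\I_{p_n}(V_\Upsilon)\ge cn$. Given $\mathfrak b$, fix a
dyadic $K$ so large that $C\B_K^2\le\|\mu\|^2/2$ in Theorem~\ref{thm:test}(ii). This choice
does not depend on $r_n$. The other term in that condition is $O(n^{-3/2})=o(r_n^2)$. So
the power is at least $1-\mathfrak b$ for $n$ large, and $\mathfrak b$ is arbitrary.
\end{proof}

\end{document}
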